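\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\title{Edge-transitive embeddings of Hamming graphs\\ and merged Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Hamming graph $H(d,q)$ has an edge-transitive embedding in a closed surface, orientable or not, if and only if $q$ is a prime power, or $q=6$ and $d\leq 2$. For $q>3$ we classify and count these embeddings: with four exceptions they belong to four families of Cayley maps, or are Petrie duals of such maps. We also determine which merged Hamming graphs have edge-transitive embeddings for all $q\geq 3$, and which have orientably regular embeddings for all $q\geq 2$. This includes the case $q=3$ left open by Jones.
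\end{abstract}

{\bf MSC classification:} Primary 20B25, secondary 05C10, 05C25, 20B15.

{\bf Keywords:} Hamming graph, edge-transitive map, Cayley map, Petrie dual.

\section{Introduction}

A map $\cal M$ on a closed connected surface is {\sl edge-transitive\/} or {\sl regular\/} if its full automorphism group $\Aut{\cal M}$ is transitive on edges or on flags respectively. It is {\sl orientably regular\/} if the surface is orientable and the automorphisms preserving the orientation are transitive on arcs. Edge-transitivity is much the weakest of these three conditions. For complete graphs, the orientably regular embeddings were found by Biggs~\cite{Big} and by James and Jones~\cite{JJ}, and the edge-transitive embeddings by James~\cite{Jam} and by Jones~\cite{JK}.

Complete graphs are the case $d=1$ of the Hamming graphs $H(d,q)$. Jones~\cite{JH} proved that $H(d,q)$ has an orientably regular embedding exactly when $q$ is a prime power, and classified these maps for $q>2$. The case $q=2$ is due to Catalano, Conder, Du, Kwon, Nedela and Wilson~\cite{Cube}, and the non-orientable regular embeddings were classified by Jones and Kwon~\cite{JKw}. We assume only edge-transitivity, and find all the embeddings for $q>3$ and every $d$ (Theorems~2.1 and~2.2). When $d$ is even there are families with dihedral vertex stabilisers which have no counterpart for complete graphs.

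Jones~\cite[Theorem~10.2]{JH} also decided which merged Hamming graphs $H(d,q)_K$ have orientably regular embeddings when $q\geq4$. He left $q=3$ open, since the automorphism groups of the graphs were not available, and did not treat $q=2$. We find these groups for $q=3$ (Proposition~7.2), and decide which merged Hamming graphs with $q\geq3$ have edge-transitive embeddings (Theorem~8.1). We then settle the existence of orientably regular embeddings for all $d$, $q$ and $K$ (Theorem~9.1). The answer for $q=2$ involves several further infinite families, one of which occurs only when $d$ is divisible by $4$.

We do not list the edge-transitive embeddings of $H(d,q)$ for $q\leq3$: an example in \S3 shows that their number can grow exponentially with $d$. For merged graphs with $q=2$ we consider only regular and orientably regular embeddings. The classification of finite simple groups is used, through quoted results, only in \S\S7--9.

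\section{Construction of the maps}

The vertices of $H(d,q)$ are the words of length $d$ over an alphabet of $q$ symbols, two words being adjacent when they differ in exactly one place. The valency is $n=d(q-1)$. Suppose that $q=p^e>3$ with $p$ prime. We take the vertex set to be $V=F_q^d$, so that $H(d,q)$ is the Cayley graph of $V$ for the set $S$ of vectors of weight $1$. A numbering $s_i$ $(i\in{\bf Z}_n)$ of $S$ defines an orientable {\sl Cayley map}, in which the neighbours of each vertex $v$ occur in the cyclic order $v+s_0,v+s_1,\ldots,v+s_{n-1}$.

Let ${\rm Dih}_n$ be the group of {\sl rotations\/} $i\mapsto i+a$ and {\sl reflections\/} $i\mapsto a-i$ of ${\bf Z}_n$. Each row of the following table specifies a semiregular subgroup $X\leq{\rm Dih}_n$ with $\eps$ orbits.
\[
\begin{array}{l|l|c|l}
\hbox{map}&\hbox{generators of }X&\eps&\hbox{conditions}\\ \hline
{\cal H}(d,\omega)&i\mapsto i+1&1&\\
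{\cal D}(d,\omega)&i\mapsto i+2,\ \ i\mapsto -1-i&1&d\hbox{ even}\\
{\cal H}(d,\omega,j)&i\mapsto i+2&2&q\equiv3\bmod 4\\
{\cal D}(d,\omega,j)&i\mapsto i+4,\ \ i\mapsto -1-i&2&q\equiv3\bmod 4,\ d\hbox{ even}
\end{array}
\]
Here $\omega$ generates $F_q^*$, and $j\neq n/2$ is an element of ${\bf Z}_n$ outside the $X$-orbit of $0$. Thus $j$ is odd in the third row, and $j\equiv1$ or $2$ mod~$4$ in the fourth.

In each case $i\mapsto i+\eps d$ generates a normal subgroup of $X$ of order $(q-1)/\eps$ and index $d$. As $g$ runs through representatives of its cosets, let $s_{g(0)}$ run through the standard basis $e_1,\ldots,e_d$. Define the remaining $s_i$ by requiring that, for all $g\in X$,
\begin{equation}\label{rel}
s_{g(\eps d)}=\omega^{\eps}s_{g(0)},\qquad\hbox{and also}\quad s_{g(j)}=-s_{g(0)}\quad\hbox{if }\eps=2.
\end{equation}
This numbers each element of $S$ once, since $-1$ is a non-square when $\eps=2$. Up to isomorphism the resulting Cayley map does not depend on the representatives, and we name it as in the table. By~(\ref{rel}), each permutation $s_i\mapsto s_{g(i)}$ with $g\in X$ extends to a linear transformation of $V$, so $V\!:\!X$ is a group of automorphisms of the map. It is edge-transitive, because each pair $\pm s$ in $S$ meets the orbit of $s_0$.

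The maps ${\cal H}(d,\omega)$ are the Hamming maps of~\cite{JH}, and the maps ${\cal H}(1,\omega,j)$ are those of James~\cite{Jam}. The {\sl Petrie dual\/} of a map is obtained by giving every edge a half-twist, and has the same graph and automorphism group. The Petrie duals of the maps above are non-orientable, since the graph contains triangles.

\begin{thm}
Let $q>3$ and $d\geq1$. A map $\cal M$ is an edge-transitive embedding of $H(d,q)$ if and only if either
\begin{description}
\item[(a)] $q$ is a prime power, and $\cal M$ or its Petrie dual is isomorphic to one of the maps ${\cal H}(d,\omega)$, ${\cal D}(d,\omega)$, ${\cal H}(d,\omega,j)$, ${\cal D}(d,\omega,j)$; or
\item[(b)] $q=6$, $d\leq2$, and $\cal M$ is one of the two non-orientable regular embeddings of $H(d,6)$ described in~\cite{JKw}.
\end{description}
\end{thm}

This is proved in \S5. Throughout the paper isomorphisms may reverse orientation, so mirror images are identified. If $q=4$, applying the Frobenius automorphism to suitable coordinates shows that the Cayley maps in (a) are mutually isomorphic. For larger $q$ we prove the following in \S6.

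\begin{thm}
If $q=p^e\geq5$, each of the maps in the table has automorphism group $V\!:\!X$, and maps in different rows are not isomorphic. Within a row, two maps are isomorphic if and only if their parameters are related by a sequence of the following substitutions:
\begin{description}
\item[(a)] $\omega\mapsto\omega^p$, in every row;
\item[(b)] $\omega\mapsto\omega^{-1}$, in the first three rows, and in the fourth if $j$ is odd;
\item[(c)] $j\mapsto-j$, in the third row, and in the fourth if $j$ is even.
\end{description}
\end{thm}

There are $\phi(q-1)/e$ Galois orbits of generators $\omega$, and for $q\geq5$ none is closed under inversion. The four rows, when they occur, therefore contribute $\phi(q-1)/2e$ times
\[1,\qquad 1,\qquad \lfloor n/4\rfloor,\qquad n/2-\eta\]
maps, where $\eta=1$ if $d\equiv2$ mod~$4$ and $\eta=0$ otherwise. Since Hamming maps also exist for $q=2$ and $3$, we obtain:

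\begin{cor}
For $q\geq2$, the graph $H(d,q)$ has an edge-transitive embedding if and only if $q$ is a prime power, or $q=6$ and $d\leq2$. If $q=4$ there are two such embeddings. If $q=p^e\geq5$ there are $c\,\phi(q-1)/e$, half of them orientable, where $c$ is given by
\[
\begin{array}{c|ccc}
&d\hbox{ odd}&d\equiv2\bmod4&d\equiv0\bmod4\\ \hline
q\not\equiv3\bmod4&1&2&2\\
q\equiv3\bmod4&(n+2)/4&(3n+4)/4&(3n+8)/4
\end{array}
\]
\end{cor}

\section{Examples}

\noindent{\bf (a)} In ${\cal D}(d,\omega)$ we have $-s_i=s_{i+h}$, where $h=0$ or $n/2$ as $q$ is even or odd. Since $h+1$ is coprime to $n$ and the elements of $S$ have sum $0$, the boundary of each face uses every generator once. The map therefore has type $\{n,n\}$ and genus $1+q^d(n-4)/4$. For instance, when $q=5$ the cyclic order
\[e_1,\ e_2,\ 2e_1,\ 3e_2,\ 4e_1,\ 4e_2,\ 3e_1,\ 2e_2\]
gives an arc-transitive embedding of $H(2,5)$ of genus $26$ which is not orientably regular.

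\medskip

\noindent{\bf (b)} The graph $H(2,7)$ has twenty edge-transitive embeddings: $1$, $1$, $3$ and $5$ from the four rows, and their Petrie duals. Only one is orientably regular, and none is regular.

\medskip

\noindent{\bf (c)} To see why Theorem~2.1 requires $q>3$, let $q=3$ and $d=3c$, and index the coordinates by ${\bf Z}_d$. For $v\in F_3^d$, form $\bar v\in F_3^c$ by summing the coordinates in each residue class mod~$c$. Given a circulant $c\times c$ matrix $M$ over $F_3$, let $\pi_v$ be the coordinate permutation $i\mapsto i+c(\bar vM)_{i\bmod c}$. Since $\overline{u\pi_v}=\bar u$, the transformations $u\mapsto u\pi_v+v$ form a group $R$. It is regular on the vertices and is normalised by the group $C_d$ of cyclic shifts. Using $R$ to transport the cyclic order $e_0,-e_0,e_1,-e_1,\ldots$ from $0$ to every vertex, we obtain an oriented map on which $R\!:\!C_d$ is edge-transitive.

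This map determines $R\!:\!C_d$, as its group of orientation-preserving automorphisms lying in $C_3\wr S_d$. Hence it determines the first row of $M$ up to an additive constant. An isomorphism between two such maps can be chosen to fix $0$, and is then one of at most $4d$ graph automorphisms. Thus $H(3c,3)$ has at least $3^{c-1}/4d$ non-isomorphic edge-transitive embeddings.

\section{Preliminaries for the classification}

Let $\cal M$ be an edge-transitive embedding of a simple graph $\Gamma$ of valency $n\geq3$, and let $G=\Aut{\cal M}$. Then $G\leq\Aut\Gamma$. The stabiliser $G_0$ of a vertex $0$ acts faithfully on the cyclically ordered set $S$ of its neighbours, as a subgroup of ${\rm Dih}_n$. We write $C=\langle x\rangle$ for the group of rotations in $G_0$, and put $t=n/|C|$. Thus $C$ is semiregular on $S$, it has index at most $2$ in $G_0$, and each element of $G_0$ centralises or inverts it. If $\cal M$ is regular or orientably regular then $t=1$.

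\begin{lemma}
Suppose that $\Gamma$ is not bipartite. Then $G$ is vertex-transitive. If some element of $G$ reverses an edge, then $G_0$ is transitive on $S$ and $t\in\{1,2\}$. Otherwise $G_0$ has two orbits of length $n/2$ on $S$ and $t\in\{2,4\}$. If $t=4$ then $G_0$ is semiregular on $S$, has order $n/2$, and is generated by two reflections.
\end{lemma}

\pf If $G$ were not vertex-transitive, its two vertex orbits would form a bipartition. There is one orbit on arcs if some edge is reversed, and otherwise there are two, each the reverse of the other. The rest follows from $|G_0:C|\leq2$. \epf

\begin{lemma}
Suppose that the edges of $\Gamma$ are partitioned by a $G$-invariant family of non-bipartite subgraphs without isolated vertices. Then $G_0$ is transitive on the members of the family containing $0$.
\end{lemma}

\pf The group $G$ is transitive on the family. The stabiliser of a member is transitive on its edges, and hence, as above, on its vertices. \epf

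The automorphism group of $H(d,q)$ is $A=S_q\wr S_d$, with base group $B=B_1\times\cdots\times B_d$. A {\sl line\/} is a clique obtained by fixing all coordinates but one. If $\Gamma=H(d,q)$ with $q\geq3$, then $G_0$ is transitive on the $d$ lines through $0$ by Lemma~4.2. The stabiliser $G_L$ of a line $L$ is transitive on the unordered pairs in $L$, so it is primitive on $L$.

\section{Proof of Theorem 2.1}

The maps listed are edge-transitive. Conversely, let $\cal M$ be an edge-transitive embedding of $H(d,q)$ with $q>3$. By~\cite[Corollary~2.4]{JH} and~\cite[Theorem~1.1]{JKw}, the only regular embeddings are the Hamming map for $q=4$, its Petrie dual, and the maps in (b). We therefore assume that $\cal M$ is not regular. Our first aim is to extend the Frobenius group argument of~\cite[\S6]{JH} to this situation.

Suppose that some $g\neq1$ in $G$ fixes an arc $(v,w)$. Then $g$ is a reflection, so it fixes at most two neighbours of $v$. Since $q-1\geq3$, it transposes two vertices of the line through $v$ and $w$, and so reverses an edge. Thus $G$ is arc-transitive with non-trivial arc stabilisers, making $\cal M$ regular. This contradiction shows that $G$ is semiregular on arcs.

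Let $\eps\in\{1,2\}$ be the number of orbits on arcs, and let $L$ be a line through $0$. Then $|G_0|=n/\eps$, and $G_{0L}=G_0\cap G_L$ has order $(q-1)/\eps$. If $\eps=2$ then $G_L$ contains no involution, as this would reverse an edge of $L$. Its order $q(q-1)/2$ is then odd, so $q\equiv3$ mod~$4$. In either case $|G_{0L}|\geq3$, so $C\cap G_L\neq1$. Being normal in $G_0$, this last subgroup preserves every line through $0$, and so it lies in $J=G\cap B$.

It follows that $J\cap G_L$ induces a non-trivial normal subgroup of a primitive group on $L$, and is therefore transitive on $L$. This holds for every line, so $J$ is transitive on the vertices, with $J_0\neq1$. If an element of $J$ fixes vertices $v$ and $w$ with $v_i\neq w_i$, then it fixes the neighbour of $v$ formed by changing $v_i$ to $w_i$, so it is trivial. Hence $J$ is a Frobenius group. Its kernel $N$, consisting of the identity and the elements of $J$ without fixed vertices, is a regular normal subgroup of $G$.

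An element of $N$ sending $0$ into $L$ preserves $L$, so $N\cap G_L$ is regular on $L$. As $G_L$ is transitive on unordered pairs, the non-identity elements of $N\cap G_L$ are conjugate in $G_L$ up to inversion. They therefore have the same order, which must be a prime $p$. Thus $q=p^e$ and $N$ is a $p$-group.

On the coordinate which varies along $L$, the group $N$ induces a transitive $p$-group $P$, normalised by the primitive group induced by $G_L$. The central elements of $P$ of order dividing $p$ consequently form a transitive group. A transitive abelian group is its own centraliser, so $P$ is elementary abelian of order $q$. Since $|N|=q^d$, the group $N$ is the direct product of the $d$ groups $P$. We may thus identify the vertex set $V$ with $N$, written additively, so that $V$ is the direct sum of the lines through $0$ and $G_0$ acts by group automorphisms.

An involution in $G_{0L}$ fixes no non-zero element of $L$, so it acts on $L$ as $-1$. There is therefore at most one. A subgroup of ${\rm Dih}_n$ of order at least $3$ cannot contain exactly one reflection, so $G_{0L}\leq C$. Thus $G_{0L}$ is generated by the rotation through $\eps d$ steps. It is irreducible on $L$, since $G_L$ is primitive. By Schur's lemma we can make $L$ a one-dimensional space over $F_q$ on which this rotation is a scalar of order $(q-1)/\eps$. Such a scalar is $\omega^\eps$ for some generator $\omega$ of $F_q^*$. Since $G_{0L}$ is linear on $L$, we can use $G_0$ to transport this structure unambiguously to the other lines through $0$. Then $V=F_q^d$, and $G_0$ acts linearly.

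Number the neighbours $s_i$ of $0$ in their cyclic order. If $G_0=C$ then $G_0$ is generated by $i\mapsto i+\eps$. Otherwise $d=|G_0:G_{0L}|$ is even. The reflections in $G_0$ fix no neighbour, so after shifting the numbering $G_0$ is generated by $i\mapsto i+2\eps$ and $i\mapsto-1-i$. Thus $G_0$ is one of the groups $X$ of \S2. We may suppose that $L$ was chosen to contain $s_0$, so $s_{\eps d}=\omega^\eps s_0$. If $\eps=2$ then no edge is reversed, so $-s_0=s_j$ for some $j$ outside the orbit of $0$. Applying $G_0$ to these equations gives~(\ref{rel}).

Finally, use $N$ to transport a local orientation from $0$ to all the vertices. Since $N$ is normal, each element of $G$ preserves all these orientations or reverses them all. The set of edges along which they disagree is therefore $G$-invariant, so it consists of no edges or of all. Accordingly $\cal M$ is the Cayley map defined by the $s_i$, or its Petrie dual. If $\eps=2$ and $j=n/2$ then $-s_i=s_{i+n/2}$ for all $i$, so $v\mapsto s_0-v$ is an automorphism reversing an edge, which is impossible. Hence $\cal M$ is as in (a). \epf

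\section{Proof of Theorem 2.2}

Let $\cal M$ be a map in the table, with $q\geq5$. It is not regular, so \S5 applies to it. The non-trivial translations lie in $J$ and fix no vertices, so $N=V$. If $G_0>X$ then $\cal M$ is in the third or fourth row, and $G_0$ is regular on $S$. Then $G_{0L}$ is a group of rotations of even order $q-1$ whose involution negates $L$, giving the excluded value $j=n/2$. Hence $G=V\!:\!X$. The four rows are distinguished by the order of $G_0$ and by whether it contains reflections.

An isomorphism between two maps in the same row respects their subgroups $N$. After composition with a translation it is therefore additive, and it matches their numberings of $S$ up to an element of the normaliser of $X$ in ${\rm Dih}_n$. A given numbering determines $j$. It also determines the minimal polynomial of $\omega^\eps$ over $F_p$, as that of the rotation $i\mapsto i+\eps d$ on the line through $0$ and $s_0$. This determines $\omega$ up to substitution (a), since for $\eps=2$ only one square root of $\omega^2$ generates $F_q^*$. Conversely, (a) is realised by a field automorphism.

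It remains to renumber by elements of the normaliser, modulo $X$. In the first two rows the quotient is generated by $i\mapsto-i$, which inverts $\omega$. In the third row it is generated by $i\mapsto j-i$ and $i\mapsto i+j$. By~(\ref{rel}) these replace $(\omega,j)$ with $(\omega^{-1},j)$ and $(\omega,-j)$ respectively. In the fourth row the normaliser is generated by $X$ and $i\mapsto i+2$. The quotient then has order $2$, and is generated by $i\mapsto j-i$ or $i\mapsto i+j$ as $j$ is odd or even, with the same effects. \epf

\section{Automorphisms of merged Hamming graphs}

Let $D=\{1,\ldots,d\}$, and let $D_0$ and $D_1$ consist of its even and odd elements. For a non-empty set $K\subseteq D$, the {\sl merged Hamming graph\/} $H_K=H(d,q)_K$ has the same vertices as $H(d,q)$, two of them being adjacent when their Hamming distance lies in $K$. From now on $S$ is the set of words with weight in $K$, and $n=|S|$. The group $Y=\Aut H_K$ contains $A$, which is primitive for $q\geq3$.

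For $q\geq4$, Jones~\cite[Proposition~10.1]{JH} deduced from work of Muzychuk~\cite{Muz} that $Y=A$ unless $K=D$, or $q=4$, $d\geq3$ and $K=D_0$ or $D_1$. We need the corresponding result for $q=3$.

\begin{lemma}
If $q=3$ or $4$ and $K\neq D$, then the translation group $V=F_q^d$ is normal in $Y$.
\end{lemma}

\pf The group $Y$ is primitive of prime power degree, and is not doubly transitive. By the O'Nan--Scott theorem~\cite[Ch.~4]{DM} it is almost simple, or lies in $S_m\wr S_l$ in product action with $m\geq5$ and $l\geq2$, or is affine.

Guralnick~\cite{Gur} showed that a non-abelian simple transitive group of prime power degree is doubly transitive, except for $PSU_4(2)$ of degree $27$, with subdegrees $1,10,16$. The subdegrees of $S_3\wr S_3$ are $1,6,12,8$, so the first case does not occur. In the second case, an element outside $S_m^l$ fixes at most $1/5$ of the points. However, $A$ is generated by the transpositions in the groups $B_i$ and $S_d$, each fixing at least $1/4$ of the points. Thus $A\leq S_m^l$, contrary to its primitivity.

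Hence $Y$ has a regular normal $p$-subgroup $T$. Now $TV$ is a normal $p$-subgroup of the primitive group $TA$, so it is regular, and $T=V$. \epf

For $q=3$ let $Q(v)=v\cdot v=\sum v_i^2$, which is the weight of $v$ mod~$3$. A {\sl similitude\/} is a linear transformation multiplying $Q$ by $\pm1$.

\begin{prop}
Let $q=3$ and $K\neq D$. Then $Y=A$, unless $d\geq4$ and $K=\{k\in D\mid k\bmod3\in I\}$ for some $I\subset F_3$. In that case $Y=V\!:\!Y_0$, where $Y_0$ consists of the similitudes preserving $S$.
\end{prop}

\pf By Lemma~7.1 we have $A_0\leq Y_0\leq GL_d(3)$. The monomial group $A_0$ is irreducible, and is generated by the orthogonal reflections $r_c$ in the vectors $c$ of weight $1$ or $2$. (In this proof, reflections are linear.)

First we show that $Y_0$ contains no transvection. Otherwise its transvections generate a normal subgroup $T\neq1$. By Clifford's theorem $V$ is a direct sum of conjugate irreducible $T$-modules, of dimension at least $2$ since $3$ divides $|T|$. Each transvection acts non-trivially on just one summand, so the summands are mutually non-isomorphic and are permuted by $A_0$. A reflection cannot move a summand of dimension at least $2$, so $T$ is irreducible. By McLaughlin's theorem~\cite{McL}, an irreducible group generated by transvections over a prime field of odd order is $SL(V)$ or $Sp(V)$. Both are transitive on $V\setminus\{0\}$, contradicting $K\neq D$.

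Any reflection $r\in Y_0$ has the form $v\mapsto v+(v\cdot b)a$ with $a\cdot b=1$. If $b\neq\pm a$, then some $c$ of weight $1$ or $2$ is orthogonal to exactly one of $a$ and $b$. Then $r$ and $r_crr_c$ are distinct reflections with a common eigenspace, so their product is a transvection. Thus every reflection in $Y_0$ is an orthogonal reflection $r_a$, and we call such vectors $a$ {\sl roots}. The only non-zero quadratic forms preserved by all these reflections are $\pm Q$, so $Y_0$ consists of similitudes.

If all roots have weight $1$ or $2$, then $Y_0$ preserves or transposes these two weight classes. They have the same size only if $d=2$, in which case one of them is $S$. Hence both are preserved, and $Y=A$.

Otherwise we may assume that $a=e_1+\cdots+e_w$ is a root, where $w\geq4$ and $w\not\equiv0$ mod~$3$. Suppose that $n_i$ of the first $w$ coordinates of $v$ equal $i$, with $n_0\equiv n_2$ mod~$3$. Then $v\cdot a=a\cdot a$, so $r_a$ sends $v$ to $v+a$, increasing its weight by $n_0-n_2$. For $1\leq k\leq w$, take $n_0=w-k$ and let $n_2$ be its least non-negative residue, which is at most $k$. This links the weight $k$ to the greatest weight $k'\leq w$ congruent to it mod~$3$. For $w-3\leq k\leq d-3$, taking $n_0=3$ and $n_2=0$ links $k$ to $k+3$. Since $r_a$ preserves $S$, the set $K$ has the stated form. \epf

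\section{Edge-transitive embeddings of merged Hamming graphs}

\begin{thm}
Let $q\geq3$. Then $H(d,q)_K$ has an edge-transitive embedding if and only if one of the following holds:
\begin{description}
\item[(a)] $q$ is a prime power and $K=\{1\}$ or $D$;
\item[(b)] $q=6$, $d\leq2$ and $K=\{1\}$;
\item[(c)] $q=3$, $2\leq d\leq4$ and $K=\{d\}$.
\end{description}
\end{thm}

\pf Corollary~2.3 deals with $K=\{1\}$, and also with $H_D=H(1,q^d)$. In (c), if $d=2$ the graph is isomorphic to $H(2,3)$. If $d=3$, the transformations
\[(a,b,c)\mapsto(b,-a,c)\quad\hbox{and}\quad(a,b,c)\mapsto(a,-b,-c)\]
generate a dihedral group of order $8$, acting regularly on $S=\{\pm1\}^3$. If $d=4$ we let this group fix the last coordinate, so that it has two regular orbits on $S$, transposed by $-1$. In either case $S$ can be numbered so that the group acts as a subgroup of ${\rm Dih}_n$, with generators as in the second or fourth row of the table. The corresponding Cayley map is edge-transitive.

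Conversely, suppose that $K\neq\{1\},D$ and that $H_K$ has an edge-transitive embedding. The graph contains triangles, so Lemma~4.1 applies. If $q=3$ then $G$ is affine by Lemma~7.1, and Lemma~4.2, applied to the triangles $\{v,v+s,v-s\}$, shows that
\begin{equation}\label{proj}
G_0\hbox{ is transitive on the projective points }\{\pm s\},\ s\in S.
\end{equation}

First suppose that $Y=A$, so $K=\{k\}$ with $k\geq2$. Put $m=q-1$, so $n={d\choose k}m^k$. A subgroup of prime order in $C\cap B$ fixes no word in $S$, so in some coordinate it moves all $m$ non-zero symbols. The Sylow subgroup of $C\cap B$ containing it is semiregular on these symbols. Hence $|C\cap B|$ divides $m$. Note also that an involution $z\in B$ which fixes $0$, and moves all non-zero symbols in every coordinate, reverses the edge $\{s,sz\}$ for each $s\in S$.

\medskip

\noindent{\sl Case 1: $Y=A$ and $k<d$.} Apply Lemma~4.2 to the subgraphs obtained by fixing $d-k$ coordinates. It shows that $G_0$ is transitive on the $k$-element subsets of $D$, and hence on $D$. The cyclic normal subgroup $C$ therefore induces a semiregular group on $D$, so $n$ divides $td|C\cap B|$. If $m$ is odd, this forces $m=3$, $k=2$ and $3(d-1)\mid8$, which is false. Thus $m$ is even.

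If $C\cap B$ contains an involution, this is central in $G_0$, so it moves the non-zero symbols in every coordinate. It then reverses an edge, and $t\leq2$. If not, $|C\cap B|\leq m/2$. In both cases $n\leq2dm$, which gives $m=k=2$ and $d=3$. Now $n=12$, so $C$ has a subgroup of order $3$, which after conjugation in $A_0$ is generated by the cyclic shift. Being normal in $G_0$, it makes the plane $v_1+v_2+v_3=0$ invariant under $G_0$. This plane contains exactly half of $S$, contradicting~(\ref{proj}).

\medskip

\noindent{\sl Case 2: $Y=A$ and $k=d$.} For a prime $r$ dividing $m$, let $m_r$ and $t_r$ be the $r$-parts of $m$ and $t$, and let $r^a$ be the greatest power of $r$ not exceeding $d$. The Sylow $r$-subgroup of $C$ has order at most $m_rr^a$, so
\begin{equation}\label{ineq}
m_r^{d-1}\leq t_r\,r^a.
\end{equation}
This fails for odd $r$, so $m$ is a power of $2$. The solutions are $m=2$ with $d\leq5$, and $m=4$ or $8$ with $d=2$. We must exclude those not listed in (c).

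If $m=2$ and $d=5$ then $x$ has order $8$, so we may assume that it has an $8$-cycle on $\pm e_1,\ldots,\pm e_4$. The group $G_0$ acts on this cycle by rotations and reflections. Each $s\in S$ selects four of its points, and the property that these are consecutive is invariant under $G_0$ and under $-1$. It holds for some $s$ but not all, contradicting~(\ref{proj}).

Let $d=2$ and $m=4$ or $8$. Then $|C|=2m$, or $|C|=m=t=4$. In the first case $x$ permutes the words of weight $1$ in a single cycle, on which $G_0$ acts by rotations and reflections. The elements of $S$ correspond to the pairs at odd distance in this cycle. Distances $1$ and $3$ both occur, so $G_0$ is intransitive on $S$. However, $x^m$ reverses an edge, contradicting Lemma~4.1. In the second case no edge is reversed, and $G_0$ is dihedral of order $8$, semiregular on $S$. Every involution in $A\setminus B$ is conjugate to the transposition of the coordinates, and so reverses an edge, as does every involution in $B\setminus(B_1\cup B_2)$. The two non-commuting involutions generating $G_0$ therefore lie in the same $B_i$. Then the orbits of $G_0$ on $S$ have length at most $4$, a contradiction.

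\medskip

\noindent{\sl Case 3: $q=4$, $d\geq3$ and $K=D_0$ or $D_1$.} The weight mod~$2$ is a non-degenerate quadratic form on $V\cong F_2^{2d}$, of type $\delta=(-1)^d$. By Lemma~7.1, $Y_0$ is its orthogonal group. For $K=D_0$ we argue as in~\cite[\S10]{JH}. Here $n=(2^d-\delta)(2^{d-1}+\delta)$ is odd, so $C$ is regular on $S$. By the theorem of Burnside and Schur, a primitive group of composite degree with a regular cyclic subgroup is doubly transitive, whereas $Y_0$ is primitive of rank $3$ on $S$.

For $K=D_1$, the set $S$ consists of the $2^{d-1}h$ non-singular vectors, where $h=2^d-\delta$. Thus $C$ contains an element $y$ of odd order $h$. The fixed space of each non-identity power of $y$ is non-degenerate and disjoint from $S$, so it is zero. Hence all eigenvalues of $y$ have order $h$. If $d$ is odd then $2$ has order $2d$ mod~$h$, so $y$ is irreducible. If $d$ is even then $y$ has two irreducible summands of dimension $d$. These are non-isomorphic, since the eigenvalues of $y$ are closed under inversion and $-1$ is not a power of $2$ mod~$h$. In either case the centraliser of $y$ has odd order, so $t=2^{d-1}$, giving $d=3$ and $t=4$. By Lemma~4.1, $G_0$ now contains an involution fixing no element of $S$. Its fixed space is totally singular of dimension at least $3$, whereas the Witt index is $2$.

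\medskip

\noindent{\sl Case 4: $q=3$, $d\geq4$ and $K$ is as in Proposition~7.2.} Let $\Omega_i=\{v\neq0\mid Q(v)=i\}$, a set containing at least $12$ projective points. Any quadratic form $f$ vanishing on $\Omega_i$ is a multiple of $Q$. Indeed, $\Omega_i$ contains all vectors of some weight $2$, $3$ or $4$, and summing $v_av_bf(v)$ over those with a given support containing $a$ and $b$ shows that $f$ has no term in $v_av_b$. It also contains all vectors of some weight $1$, $2$ or $3$, so the diagonal coefficients of $f$ are equal.

For $y\in C$ put $Q_y(v)=v\cdot vy$. Each $g\in G_0$ centralises or inverts $y$, so $Q_y(vg)=\pm Q_y(v)$, with the positive sign if $g$ and $y$ are isometries. If $Q_y$ is a multiple of $Q$, then $y+y^{\rm T}=y\pm y^{-1}$ is a scalar. Each orbit of $\langle y\rangle$ then lies in a $2$-dimensional subspace, and so contains at most four projective points.

By~(\ref{proj}), either $0\notin I$ or $I=\{0\}$. In the first case choose $i\in I$. The isometries in $G_0$ are transitive on the points of $\Omega_i$, and those in $C$ form a subgroup $\langle y\rangle$ of index at most $2$ among them. Thus $Q_y$ is constant on $\Omega_i$, so it is a multiple of $Q$. This leaves at most $8$ points in $\Omega_i$, a contradiction.

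If $I=\{0\}$ it suffices to find one zero of $Q_x$ in $S$. For then $Q_x$ vanishes on $S$ by~(\ref{proj}), and the same contradiction follows. If $d\geq5$, the forms $Q$ and $Q_x$ have a common non-trivial zero by the Chevalley--Warning theorem. If $d=4$, the quadric $Q=0$ is a $4\times4$ grid, on which $x$ has orbits of length $8$ or $16$. No element of $S_4\times S_4$ has such orbits, so $x$ transposes the two rulings. A line $\ell$ of the quadric therefore meets $\ell x$. Thus $v,vx\in\ell$ for some $v\neq0$, and $Q_x(v)=0$. \epf

\section{Orientably regular embeddings of merged Hamming graphs}

\begin{thm}
Let $q\geq2$ and $\emptyset\neq K\subseteq D$. Then $H(d,q)_K$ has an orientably regular embedding if and only if one of the following holds:
\begin{description}
\item[(a)] $q$ is a prime power and $K=\{1\}$ or $D$;
\item[(b)] $q=3$, $d=2$ and $K=\{2\}$;
\item[(c)] $q=2$ and $K=\{1,d\}$, $D_1$ or $D_1\setminus\{d\}$;
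\item[(d)] $q=2$, $d$ is even and $K=\{d-1\}$ or $\{d-1,d\}$;
\item[(e)] $q=2$, $d\equiv0$ mod~$4$ and $K=\{1,d-1\}$.
\end{description}
The only other merged Hamming graphs with a regular embedding, orientable or not, are $H(1,6)$ and $H(2,6)$.
\end{thm}

For $q\geq3$ this follows from Theorems~2.1 and~8.1, since~(\ref{ineq}) with $t=1$ forces $m=d=2$. For the rest of this section let $q=2$. The cases $d\leq2$ are immediate, so we assume that $d\geq3$. Let $E$ be the even weight subspace of $V=F_2^d$, let ${\bf1}=(1,\ldots,1)$, and let $Z=\{0,{\bf1}\}$. The {\sl folded cube\/} is the quotient of $H(d,2)$ by $Z$.

\begin{lemma}
The graphs in (c), (d) and (e) have orientably regular embeddings.
\end{lemma}

\pf If a linear transformation permutes $S$ cyclically, we obtain an orientably regular Cayley map. This applies to $K=\{1,d\}$, where $S$ consists of $d+1$ spanning vectors with sum $0$. It also applies to $K=D_1\setminus\{d\}$ with $d$ odd, using a Singer cycle on $E$ extended to fix $\bf1$; these maps are canonical double covers, as in~\cite{NS}. If $K=D_1$ the graph is complete bipartite, and has its standard embedding in a Fermat curve. For even $d$, the linear involution $\lambda:e_i\mapsto e_i+{\bf1}$ fixes $E$ pointwise, and reduces (d) to the cases $K=\{1\}$ and $\{1,d\}$.

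In (e), the graph is obtained from the folded cube by doubling each vertex and replacing each edge with $K_{2,2}$. The group $\bar G=(E/Z)\!:\!C_d$, where $C_d$ is generated by the cyclic shift $\bar u$, acts regularly on the edges of the folded cube. It is generated by the stabilisers $\langle\bar u\rangle$ and $\langle\bar w\rangle$ of $0$ and $e_1$, where $\bar w$ is the conjugate of $\bar u$ by the translation $e_1$. This translation induces an automorphism of $\bar G$ transposing $\bar u$ and $\bar w$.

Let $\gamma_1,\ldots,\gamma_d$ be anticommuting involutions generating a Clifford algebra, and let $P$ be the group of products $\pm\gamma_{i_1}\cdots\gamma_{i_l}$ with $l$ even. Since $4\mid d$, the element $\gamma=\gamma_1\cdots\gamma_d$ is a central involution in $P$. The automorphism
\[\alpha:\gamma_1\mapsto\gamma_2\mapsto\cdots\mapsto\gamma_d\mapsto-\gamma_1\]
fixes $\gamma$, and $\alpha^d$ is trivial on $P$. We can therefore form $\tilde G=(P/\langle\gamma\rangle)\!:\!\langle u\rangle$, where $u$ has order $d$ and $ugu^{-1}=\alpha(g)$. Then $\tilde G/\{\pm1\}=\bar G$, with $u$ and $w=\gamma_1\gamma_2u$ mapping to $\bar u$ and $\bar w$, and
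\[w^d=(\gamma_1\gamma_2)(\gamma_2\gamma_3)\cdots(\gamma_{d-1}\gamma_d)(-\gamma_d\gamma_1)=-1.\]

Let $G^+\leq\tilde G\times\tilde G$ be generated by $a=(u,w)$ and $b=(w,u)$. Transposing the factors transposes $a$ and $b$. By the standard construction, $G^+\!:\!C_2$ therefore gives an orientably regular bipartite map, whose edges are the elements of $G^+$ and whose vertices are the cosets of $\langle a\rangle$ and $\langle b\rangle$. The first projection induces an epimorphism $G^+\to\bar G$. Since $\bar u$ and $\bar w$ are transposed by an automorphism, its kernel lies in $\{\pm1\}^2$. It equals this group, as $a^d=(1,-1)$ and $b^d=(-1,1)$. In particular $\langle a\rangle\cap\langle b\rangle=1$, so the graph is simple. It has two vertices over each vertex of the folded cube and four edges over each edge, so it is $H_K$. \epf

The main step in the converse is the following result.

\begin{prop}
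Let $d\geq5$, and let $K$ contain some $k$ with $2\leq k\leq d-2$. If an automorphism of $H_K$ fixes $0$ and permutes $S$ in a single cycle, then $K\setminus\{d\}$ is $D\setminus\{d\}$, $D_0\setminus\{d\}$ or $D_1\setminus\{d\}$.
\end{prop}

\pf Two vertices have the same neighbours if and only if their difference lies in $U=\{u\mid S+u=S\}$. This is a proper $S_d$-submodule of $V$, so it is $0$, $Z$ or $E$. If $U=E$ then $K=D_1$, so assume that $U=0$ or $Z$. The group $Y_0$ acts on the quotient graph with vertex set $W=V/U$, and has an element permuting the set $\Sigma=S/U$ of neighbours of $0$ cyclically. By {\sl layer\/} $k$ we mean the image in $W$ of the vectors of weight $k$.

Choose a system of blocks for $Y_0$ on $\Sigma$, of least size $b>1$, possibly with just one block. Each element of $\Sigma$ partitions $D$ into its support and the complement. Some block contains two elements giving different partitions, since otherwise $U=0$ and all blocks are pairs $\{s,s+{\bf1}\}$, so that ${\bf1}\in U$. The stabilisers in $S_d$ of these two elements generate $S_d$, so this block is a union of layers. Hence $b>2$, and the same argument shows that every block is a union of layers. By the hypothesis on $K$, either $b=10$ and $|W|\leq32$, or $b>10$ and $b\geq{d\choose2}$.

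Let $\Delta$ be any block, and let $P$ be the primitive group induced on it by its stabiliser. Then $P$ contains a $b$-cycle and a copy of $S_d$. By the classification of insoluble primitive groups containing a full cycle, due to Feit and Jones (see~\cite[Theorem~1.2]{JC}), one of the following holds:
\begin{itemize}
\item $P\geq A_b$;
\item $PGL_r(l)\leq P\leq P\Gamma L_r(l)$, with $b=(l^r-1)/(l-1)$ for some prime power $l$;
\item $P=L_2(11)$, $M_{11}$ or $M_{23}$, with $b=11$, $11$ or $23$.
\end{itemize}
In particular $P$ is doubly transitive. The transposition $\tau=(1\,2)$ fixes a proportion $1-2k(d-k)/(d(d-1))\geq2/5$ of layer $k$. Since $b>d+1$, it moves at least four points of $\Delta$. Let $\Phi$ be the set of points of $\Delta$ not adjacent to $w=e_1+e_2$. If $\tau$ moves $s\in\Delta$ then $s+w=s\tau\in\Sigma$, so $\tau$ fixes $\Phi$ pointwise.

We claim that $|\Phi|<d-2$. This will prove the proposition. Indeed, suppose that $k$ and $k'=k\pm2$ lie between $1$ and $d-1$, with $k\in K$ and $k'\notin K$. Then for the block containing layer $k$ we have $|\Phi|\geq{d-2\choose\min(k,k')}\geq d-2$.

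Suppose then that $|\Phi|\geq d-2$, so $3\leq|\Phi|\leq b-4$. Let $\nu$ be the number of images of $\Phi$ under $P$. Each is the set of non-neighbours in $\Delta$ of some image of $w$ under the stabiliser of $\Delta$. These images of $w$ lie all inside or all outside $\Delta$, so
\[\nu\leq\max(b,\,|W|-1-b)<2^d.\]
If $b=10$ this gives $\nu\leq21$. However, $P$ is then $3$-transitive, so the images of $\Phi$ form a $3$-design, and the usual divisibility conditions give $\nu\geq30$. Thus $b>10$. If $P\geq A_b$, each point of $\Delta$ lies outside at least ${b-1\choose3}$ images of $\Phi$, so it has at least this many neighbours. This is impossible, since the valency is at most $db\leq b^2/2$.

Involutions in $L_2(11)$, $M_{11}$ and $M_{23}$ fix $3$, $3$ and $7$ points, fewer than $2b/5$. In $P\Gamma L_r(l)$, the fixed points of an involution lie in a Baer subgeometry, or in one proper subspace, or (for odd $l$) in two complementary subspaces. A Baer subgeometry contains at most $b/3$ points when $b>10$. For $l\geq3$ the other configurations contain at most $1+(b-1)/3<2b/5$ points. Hence $P=GL_r(2)$ with $r\geq4$, and $\tau$ is a transvection.

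We may thus regard $\Delta$ as the set of non-zero vectors of an auxiliary space $F_2^r$, with addition $\oplus$. Each transposition $(i\,j)$ acts as $v\mapsto v\oplus f_{ij}(v)a_{ij}$ for some vector $a_{ij}$ and linear form $f_{ij}$. The orders of products of transpositions show that
\begin{equation}\label{tv}
f_{ij}(a_{i'j'})=1\quad\hbox{if and only if}\quad|\{i,j\}\cap\{i',j'\}|=1.
\end{equation}
The matrix $(f_{i,i+1}(a_{j,j+1}))$ is the adjacency matrix of a path on $d-1$ vertices, so it has rank at least $d-2$. Thus $r\geq d-2$, and $\nu<2^d<5b$.

If the span of $\Phi$ is not the fixed hyperplane of $\tau$, its dimension lies between $2$ and $r-2$, so $\nu\geq b(2^{r-1}-1)/3$. This forces $r=4$, $|\Phi|=3$ and $d=5$, giving the contradiction $35\leq\nu<32$. Hence $\Phi$ spans this hyperplane, and has at most four images under the group $GL_{r-1}(2)$ induced on it. That group is non-abelian simple, so it preserves $\Phi$, and $\Phi$ is the whole fixed set of $\tau$. Consequently, if $\Delta$ contains layer $k$ then neither $k-2$ nor $k+2$ lies in $K$.

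By~(\ref{tv}), the transpositions moving $a_{12}$ are those which move the set $\{1,2\}$, so $a_{12}$ lies in layer $2$ or $d-2$. Similarly $a_{12}\oplus a_{34}$ lies in layer $4$ or $d-4$. Layers $2$ and $d-2$ each contain pairs differing by vectors of weight $2$ and of weight $4$. As $P$ is doubly transitive, $2\in K$ if and only if $4\in K$. Therefore $\Delta$ contains neither layer $2$ nor layer $4$. It then contains layers $d-2$ and $d-4$, a final contradiction. \epf

\noindent{\sl Completion of the proof of Theorem~9.1.} Suppose that $H(d,2)_K$ has a regular or orientably regular embedding, so $t=1$, and that $K$ is not listed. As the graph is connected, $K\neq\{d\}$ and $K\not\subseteq D_0$. By Proposition~9.3 for $d\geq5$, and by inspection for $d=3,4$, one of the following occurs.

\smallskip

(i) $d\geq4$, and $K=\{1,d-1,d\}$, or $K=D_1\cup\{d\}$ with $d$ even. Here $\bf1$ is adjacent to every other element of $S$. By arc-transitivity the graph is complete, which is false.

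\smallskip

(ii) $d$ is odd, and $K=\{d-1,d\}$ or $D_0\cup\{d\}$. The graph is the cartesian product of a non-bipartite graph on $E$ with the edge $\{0,{\bf1}\}$. This edge lies on no shortest odd cycle, so the graph is not edge-transitive.

\smallskip

(iii) $d=4$ and, after applying $\lambda$ if necessary, $K=\{1,2\}$ or $\{1,2,4\}$. In the first case $S$ induces the line graph of $K_5$, which has no automorphism of order $10$. In the second, the edges from $0$ to $\bf1$ and to $e_1+e_2$ lie in $6$ and $8$ triangles respectively.

\smallskip

(iv) $K=D\setminus\{d\}$, or $K=\{1,d-1\}$ with $d\geq5$ and $4\nmid d$. (The orientable case for the first of these graphs is known; see~\cite{DKN}.) Here $U=Z$, so $G$ permutes the cosets of $Z$. Let $N$ be the kernel of this action. The quotient graph is a complete graph, or a folded cube with vertex stabiliser $S_d$. In either case its vertex stabilisers are faithful on neighbours.

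The cosets of $Z$ adjacent to a vertex $v$ are permuted by the rotations around $v$, so they are the pairs of opposite neighbours. Thus the half-turn $z_v$ around $v$ lies in $N$, and since $n\geq6$ we have $N_v=\langle z_v\rangle$. The half-turn around a neighbour moves $v$, so $|N|=4$. Hence $v\mapsto z_v$ is a proper colouring with at most three colours. The colour classes are permuted transitively by $G$, and there are $2^d$ vertices, so there are two colours and the graph is bipartite.

This leaves only $K=\{1,d-1\}$ with $d\equiv2$ mod~$4$. The quarter-turn $x^{d/2}$ acts on $V/Z$ as a product of $d/2$ disjoint transpositions of coordinates. It therefore preserves $v+Z$, where the support of $v$ contains one coordinate from each transposition. Its square $z_0$ then fixes $v$, so $z_v=z_0$. But $v$ has odd weight $d/2$, so $v$ and $0$ have different colours, a contradiction. \epf

\begin{thebibliography}{99}

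\bibitem{Big} N.~L.~Biggs, Classification of complete maps on orientable surfaces, {\sl Rend.~Mat.} (6) 4 (1971), 645--655.

\bibitem{Cube} D.~A.~Catalano, M.~D.~E.~Conder, S.~F.~Du, Y.~S.~Kwon, R.~Nedela and S.~Wilson, Classification of regular embeddings of $n$-dimensional cubes, {\sl J.~Algebraic Combin.} 33 (2011), 215--238.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, {\sl Permutation Groups}, Springer, 1996.

\bibitem{DKN} S.~F.~Du, J.~H.~Kwak and R.~Nedela, Regular embeddings of complete multipartite graphs, {\sl European J.~Combin.} 26 (2005), 505--519.

\bibitem{Gur} R.~M.~Guralnick, Subgroups of prime power index in a simple group, {\sl J.~Algebra} 81 (1983), 304--311.

\bibitem{Jam} L.~D.~James, Edge-symmetric orientable imbeddings of complete graphs, {\sl European J.~Combin.} 11 (1990), 133--144.

\bibitem{JJ} L.~D.~James and G.~A.~Jones, Regular orientable imbeddings of complete graphs, {\sl J.~Combin.~Theory Ser.~B} 39 (1985), 353--367.

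\bibitem{JH} G.~A.~Jones, Classification and Galois conjugacy of Hamming maps, arXiv:1006.0516.

\bibitem{JC} G.~A.~Jones, Primitive permutation groups containing a cycle, arXiv:1209.5169.

\bibitem{JK} G.~A.~Jones, Edge-transitive embeddings of complete graphs, arXiv:1908.01193.

\bibitem{JKw} G.~A.~Jones and Y.~S.~Kwon, Classification of nonorientable regular embeddings of Hamming graphs, arXiv:1107.3187.

\bibitem{McL} J.~McLaughlin, Some groups generated by transvections, {\sl Arch.~Math.} 18 (1967), 364--368.

\bibitem{Muz} M.~E.~Muzychuk, The subschemes of the Hamming scheme, in {\sl Investigations in Algebraic Theory of Combinatorial Objects}, Kluwer, 1994, 187--208.

\bibitem{NS} R.~Nedela and M.~\v Skoviera, Regular embeddings of canonical double coverings of graphs, {\sl J.~Combin.~Theory Ser.~B} 67 (1996), 249--277.

\end{thebibliography}

\end{document}
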